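# Resolution commutes with reduction, by a change of ghost variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canepa and Schiavina showed that BFV resolution commutes with reduction for nested coisotropic embeddings of Lie type. We give a short proof. After one change of variables, the sum of the two charges of the double BFV model is the original BFV charge plus a trivial pair. All the required bracket identities follow at once, and the reduced model is then identified on a tangent space. We also correct a global point in the statement: the residual ghosts form a vector bundle, which need not be trivial. A second change of variables gives a short proof of the application to three-dimensional gravity.

## 1. Previous work and what is new

The theorem "Resolution commutes with reduction" is due to Canepa and Schiavina [CS, §2.3], and theirs is the only proof I know. It derives six identities among four families of structure constants and computes the brackets of the graded constraints. It then studies their flows through a system of graded differential equations. Three further calculations, not displayed there, verify a cocycle condition, a master equation and a coboundary formula. The application to gravity [CS, §§4–5] needs two more appendices of component calculations.

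The new points here are the following.

1. One substitution, (3) below, *derives* the extended charge and proves all the bracket identities together. No structure constants appear.
2. The reduced model is identified by linear algebra. No flow of the constraints is computed and no coboundary is needed.
3. The product form of the reduced space asserted in [CS] can fail globally (§5). We prove the global statement with a ghost bundle and determine exactly when it is a product. Under the hypotheses of [CS], the product statement always holds near the residual constraint set.
4. A second substitution, (7), reduces the gravity theorem to the Gauss–Codazzi equations, without gauge fixing.

Substitution (3) is modelled on the change of generators that trivialises the Weil algebra [Ca] (compare [Ka]), and on the trivial pairs of BRST theory [HT]. Reading coisotropy off a master equation is a device used in [BCZ, §3]. The lemma in §4 combines standard arguments of Rothstein [Ro] and Stasheff [St], and we include its proof. No result of [CS] is used.

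## 2. Setting and statement

**Conventions.** Poisson brackets have degree zero. A ghost coordinate $y$ has a momentum $y^\dagger$ of opposite degree, with $\{y^\dagger,y\}=-1$. For functions with values in a Lie algebra with basis $e_I$, we write $[u,v]=u^Iv^J[e_I,e_J]$ and $\langle u,p\rangle=u^Ip_I$.

**Lie type.** A nested coisotropic embedding of Lie type in a symplectic manifold $F$ is given by:

- a Lie algebra $\mathfrak g=\mathfrak a\oplus\mathfrak b$, the vector space sum of two subalgebras;
- a map $\Phi=(\phi,\psi):F\to\mathfrak a^*\oplus\mathfrak b^*$ with $\{\Phi_x,\Phi_y\}=\Phi_{[x,y]}$.

The embedding is $C=\Phi^{-1}(0)\subset C_\circ=\phi^{-1}(0)\subset F$. The constraints are independent, meaning that $0$ is a regular value of $\Phi$ and of $\phi$. Subscripts $\mathfrak a,\mathfrak b$ denote the two projections of $\mathfrak g$.

The BFV model of $C$ is $\mathbb F=F\times T^*(\mathfrak g[1])$, with ghost $c=\chi+\lambda\in\mathfrak a[1]\oplus\mathfrak b[1]$ and charge
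$$S=\langle c,\Phi\rangle+\tfrac12\langle[c,c],c^\dagger\rangle .$$
For a basis $e_i$ of $\mathfrak a$, let $\mathbb C_\circ\subset\mathbb F$ be the submanifold whose ideal $I$ is generated by
$$\chi_i^\dagger,\qquad J_i=\phi_i+\langle[e_i,\lambda]_{\mathfrak b},\lambda^\dagger\rangle .$$
The double BFV space $\mathbb{FF}$ is obtained from $\mathbb F$ by adjoining $\mathfrak a$-valued ghosts $\rho,\mu$, of degrees $1,2$, and their momenta. Its charge is
$$\mathbb S=\langle\rho,J\rangle+\langle\mu,\chi^\dagger\rangle+\tfrac12\langle[\rho,\rho],\rho^\dagger\rangle. \tag{1}$$

As in [CS], the reduction $\underline{\mathbb C_\circ}$ is assumed smooth. That is, the characteristic distribution of $\mathbb C_\circ$ is the vertical distribution of a surjective submersion $\mathbb C_\circ\to\underline{\mathbb C_\circ}$ with connected fibres. We write $\pi:C_\circ\to M=\underline{C_\circ}$ for the ordinary reduction, and put $C_{\rm res}=\pi(C)$.

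**BFV data with a ghost bundle** (compare [Sc]). Let $E\to M$ be a vector bundle with a connection $\nabla$. Let $s\in\Gamma(E^*)$ be transverse to zero, with coisotropic zero set. The data $\mathsf{BFV}(M,s)$ consist of:

- the graded manifold $E[1]\oplus E^*[-1]$, with fibre coordinates $\eta,\eta^\dagger$;
- the symplectic form $\omega_\nabla=\omega_M+d\langle\nabla\eta,\eta^\dagger\rangle$, with the sign of the second term fixed by our bracket convention;
- a *charge*, that is, a degree one solution of the master equation equal to $\langle\eta,s\rangle$ modulo $\eta^\dagger$.

For trivial $E$ and $\nabla$, these are the product data of [CS, §2.1] for the constraints $s_j$.

**Theorem 1.**

**(a)** *The function*
$$\check S=S+\big\langle[c,\rho]_{\mathfrak a}-\mu,\ \rho^\dagger\big\rangle+\big\langle\big[c,\ \mu+[\rho,\lambda]_{\mathfrak b}\big]_{\mathfrak a},\ \mu^\dagger\big\rangle \tag{2}$$
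*extends $S$, and*
$$\{\mathbb S,\mathbb S\}=\{\mathbb S,\check S\}=\{\check S,\check S\}=0 .$$

**(b)** *The submanifold $\mathbb C_\circ$ is coisotropic, and $\check S$ induces a solution $\underline S$ of the master equation on $\underline{\mathbb C_\circ}$. There are a bundle $E\to M$ with $\pi^*E=C_\circ\times\mathfrak b$ and a section $s$ of $E^*$ with $\pi^*s=\psi|_{C_\circ}$. This section vanishes transversally, exactly on $C_{\rm res}$. As Hamiltonian dg manifolds,*
$$(\underline{\mathbb C_\circ},\underline\omega,\underline S)\cong\mathsf{BFV}(M,s)$$
*for every choice of connection and charge on the right.*

**(c)** *The reduced model is globally isomorphic to product BFV data for $C_{\rm res}\subset M$ if and only if $E$ is trivial. Suppose, as in [CS], that $\ell=\dim\mathfrak b$ functions $\underline\psi_j$ generate the vanishing ideal of $C_{\rm res}$. Then, over a neighbourhood of $C_{\rm res}$, the reduced model is isomorphic to the product data for these generators.*

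To compare with [CS], write $m(x,y)=[x,y]_{\mathfrak a}$ and $g(x,y)=[x,y]_{\mathfrak b}$. Since $[\mathfrak b,\mathfrak b]\subset\mathfrak b$, formula (2) expands to
$$\check S=S-\langle\mu,\rho^\dagger\rangle+\langle[\chi,\rho]+m(\lambda,\rho),\rho^\dagger\rangle+\langle[\chi,\mu]+m(\lambda,\mu)+m(\chi,g(\rho,\lambda)),\mu^\dagger\rangle .$$
These are the six correction terms of [CS]. They are all printed there with plus signs. With our conventions the minus sign is forced, already when $\mathfrak g$ is abelian.

## 3. Proof of (a)

On the ghost space with coordinates $(c,\rho,\mu)$, introduce new coordinates $(u,\rho,\nu)$ by
$$\boxed{\,u=c+\rho,\qquad \nu=\tfrac12[\rho,\rho]+[c,\rho]_{\mathfrak a}-\mu\,} \tag{3}$$
This substitution is invertible. Define a degree one vector field by
$$Du=\tfrac12[u,u],\qquad D\rho=\nu,\qquad D\nu=0 .$$
The Jacobi identity $[[u,u],u]=0$ gives $D^2=0$.

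A vector field $X$ on the ghost space defines a function $H_X=\sum_y(Xy)\,y^\dagger$ on its cotangent bundle, independent of the coordinates $y$. It satisfies $\{H_X,f(y)\}=-Xf$ and $\{H_X,H_Y\}=-H_{[X,Y]}$. Hence $T=\langle u,\Phi\rangle+H_D$ satisfies
$$\tfrac12\{T,T\}=\langle\tfrac12[u,u]-Du,\Phi\rangle-H_{D^2}=0 .$$

Now write $T$ in the old coordinates. Put $v=\mu+[\rho,\lambda]_{\mathfrak b}$. Then
$$Dc=\tfrac12[c+\rho,c+\rho]-\nu=\tfrac12[c,c]+v .$$
Applying $D$ again gives $0=[v,c]+Dv$. The $\mathfrak a$-component of this equation is $D\mu=[c,v]_{\mathfrak a}$. Therefore
$$T=\langle c+\rho,\Phi\rangle+\langle\tfrac12[c,c]+v,c^\dagger\rangle+\langle\nu,\rho^\dagger\rangle+\langle[c,v]_{\mathfrak a},\mu^\dagger\rangle=\check S+\mathbb S .$$

Give $\rho,\mu$ weight $1$, their momenta weight $-1$, and all other variables weight $0$. The bracket preserves weight, while $\check S$ and $\mathbb S$ have weights $0$ and $1$. The components of $\{T,T\}=0$ of weights $0,1,2$ are the three identities in (a). ∎

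## 4. Proof of (b) and (c)

**Descent.** Write $z=(\rho,\mu)$ and $G=(J,\chi^\dagger)$. Modulo $z^\dagger$ we have $\mathbb S=z^AG_A$ and $\check S=S$. So the $z$-derivatives of both charges vanish modulo $(I,z^\dagger)$. Modulo this ideal, the first two identities of (a) therefore read
$$\{z^AG_A,z^BG_B\}\equiv0,\qquad\{z^AG_A,S\}\equiv0 .$$
Comparing coefficients of $z$ gives $\{I,I\}\subset I$ and $\{I,S\}\subset I$.

Thus $\mathbb C_\circ$ is coisotropic, and $S|_{\mathbb C_\circ}$ is the pullback of a function $\underline S$ on $\underline{\mathbb C_\circ}$. By the definition of the reduced bracket, $\{\underline S,\underline S\}=0$. The BFV formalism sends the class of a weight zero cocycle to a reduced function by setting $z=z^\dagger=0$ and restricting to $\mathbb C_\circ$. So $\underline S$ is the function represented by $[\check S]$.

**The tangent space.** The body of $\mathbb C_\circ$ is $C_\circ$. At a point $x\in C_\circ$ all ghost variables vanish, so
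$$dJ_i=d\phi_i,\qquad dS=\psi_j(x)\,d\lambda^j. \tag{4}$$
The characteristic space at $x$ is therefore spanned by the $X_{\phi_i}(x)$ and the $\partial/\partial\chi^i$. It follows that the body of the quotient map is $\pi:C_\circ\to M$. It also follows that, as graded symplectic vector spaces,
$$T_{\pi(x)}\underline{\mathbb C_\circ}\cong T_{\pi(x)}M\oplus\mathfrak b[1]\oplus\mathfrak b^*[-1].$$
Let $E$ be the bundle of ghost directions of $\underline{\mathbb C_\circ}$ along $M$. The isomorphism above identifies $\pi^*E$ with $C_\circ\times\mathfrak b$. We obtain
$$T\underline{\mathbb C_\circ}\big|_M=TM\oplus E[1]\oplus E^*[-1],\qquad s:=d\underline S\big|_M\in\Gamma(E^*). \tag{5}$$
By (4), $\pi^*s=\psi|_{C_\circ}$. Since $\pi$ is a surjective submersion and the constraints are independent, $s$ vanishes transversally, exactly on $C_{\rm res}$.

Part (b) now follows from the usual uniqueness of BFV data, which is the lemma below.

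**Part (c).** If $E$ is trivial, choose a frame and the trivial connection in (b). Conversely, a graded diffeomorphism with a product trivialises the bundle of ghost directions.

Now let generators $\underline\psi_j$ be given. Hadamard's lemma and a partition of unity give sections $e_j$ of $E$ with $\underline\psi_j=\langle e_j,s\rangle$. Along $C_{\rm res}$, the $\ell$ differentials $d\underline\psi_j=\langle e_j,ds\rangle$ span the conormal bundle, which has rank $\ell$. So the $e_j$ form a frame near $C_{\rm res}$. Apply (b) there with this frame. ∎

For completeness we prove the uniqueness statement, which does not involve nested embeddings. It uses two standard facts.

- A smooth graded manifold is isomorphic to the total space of the normal bundle of its body. This is Batchelor's theorem; see [KS, Theorem 3].
- For $s$ transverse to zero, the Koszul differential $\partial=s_j\,\partial/\partial\eta_j^\dagger$ is exact in positive $\eta^\dagger$-degree [HT].

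**Lemma.** *Let a degree zero graded symplectic manifold with body $M$ carry a degree one solution $S'$ of the master equation. Suppose its symplectic tangent bundle along $M$ is as in (5), and that $s=dS'|_M$ is transverse to zero. Then it is isomorphic to $\mathsf{BFV}(M,s)$, for any connection and any charge $S''$.*

*Proof.* Identify the manifold with $E[1]\oplus E^*[-1]$, compatibly with (5). Let $\mathcal N$ be the nilpotent ideal $(\eta,\eta^\dagger)$. The symplectic form is $\omega_\nabla+\alpha$, where $\alpha$ is closed and has coefficients in $\mathcal N$. The homotopy formula for the fibrewise Euler field gives $\alpha=d\theta$, where $\theta$ has degree zero and coefficients in $\mathcal N^2$. Moser's vector field, defined by $\iota_{X_t}(\omega_\nabla+t\alpha)=-\theta$, also has coefficients in $\mathcal N^2$. Its flow is therefore a finite series, equal to the identity modulo $\mathcal N^2$. This flow makes the form equal to $\omega_\nabla$ and does not change $s$. For degree reasons, $S'$ is now a charge.

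Put $\mathcal F^k=(\eta^\dagger)^k$. Then $\{\mathcal F^j,\mathcal F^k\}\subset\mathcal F^{j+k-1}$. The bracket of any charge with $f\in\mathcal F^k$ equals $-\partial f$ modulo $\mathcal F^k$. Suppose $S''-S'\in\mathcal F^k$ with $k\ge1$, and let $\Delta$ be its part of $\eta^\dagger$-degree $k$. The equation $\{S''+S',S''-S'\}=0$ gives $\partial\Delta=0$. So $\Delta=\partial Y$ for some $Y\in\mathcal F^{k+1}$ of degree zero, and
$$e^{\{Y,\cdot\}}S'\equiv S''\pmod{\mathcal F^{k+1}}.$$
Repeat. The process stops because $\mathcal F^k=0$ for $k>\operatorname{rank}E$. ∎

## 5. The ghost bundle cannot be omitted

Let $X=S^3\times\mathbf C\times\mathbf R$, with coordinates $(z,w,t)$, where $z=(z_1,z_2)\in S^3\subset\mathbf C^2$. Let $U(1)$ multiply both $z$ and $w$, and let $\mathfrak b=\mathbf C\oplus\mathbf R$ translate $(w,t)$. This is a free and proper action of $U(1)\ltimes\mathfrak b$. Take $\mathfrak a=\mathfrak u(1)$ and the cotangent momentum map on the invariant open set
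$$F=T^*X\setminus\{z_1=0,\ p_t=0\}.$$
Both reductions are smooth, because $U(1)$ acts freely. We have $\psi=(p_w,p_t)$. The $U(1)$-invariant functions $\underline\psi=(\bar z_1p_w,p_t)$ generate the same ideal, since $z_1\ne0$ wherever $p_t=0$. So the hypotheses of [CS] hold.

Here $E=C_\circ\times_{U(1)}\mathfrak b$. Consider the sphere $S^3/U(1)\subset M$ on which $w=t=0$, $p_t=1$, and all other momenta vanish. Over it, $E$ is the sum of the Hopf bundle and a trivial real line, so $w_2(E)\neq0$. Hence $\underline{\mathbb C_\circ}$ is not a product as a graded manifold, and Theorem 1(c) cannot be made unconditionally global.

## 6. Three-dimensional gravity

This section is not needed for Theorem 1. It reproves the application in [CS], where the reduction is infinite-dimensional and must be carried out directly.

### 6.1 Statement

Let $\Sigma$ be a closed oriented surface. Let $\mathcal V\to\Sigma$ be an oriented rank three bundle with a metric of signature $(+,+,\sigma)$, where $\sigma=-1$ is the Lorentzian case. Identify $\mathfrak{so}(\mathcal V)$ with $\mathcal V$ through the cross product $(x\times y)\cdot z=\det(x,y,z)$. We use oriented coordinates, with $\epsilon^{12}=\epsilon_{12}=1$.

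The fields of $BF$ theory are a metric connection $A$ and a coframe $B\in\Omega^1(\Sigma,\mathcal V)$. We write $D_a$ for the covariant derivative, so $[D_1,D_2]=F_A\times{}$. The coframe is spacelike, meaning that $g_{ab}=B_a\cdot B_b$ is Riemannian, as the comparison with Einstein–Hilbert theory requires. We work on one connected component of the space of such coframes.

The momentum of $A_a$ is $P^a=\epsilon^{ab}B_b$, and the constraints are $\phi=D_aP^a$ and $\psi=F_A$. Thus $\mathfrak a$ is $\Gamma(\mathcal V)$ with the cross product, and $\mathfrak b=\Gamma(\mathcal V)$ is an abelian ideal. Write $\tau,\beta$ for $\lambda,\lambda^\dagger$. (In [CS], $\beta$ and $\chi^\dagger$ are called $B^\dagger$ and $A^\dagger$.) Substitution (3) is pointwise, so §3 applies unchanged.

Now $\mathbb C_\circ$ is given by $\chi^\dagger=0$ and $J=D_aP^a+\tau\times\beta=0$. On it, the symplectic potential and the charge restrict to
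$$\Theta=\int\delta A_a\cdot P^a+\delta\tau\cdot\beta,\qquad\tilde S=\int\tau\cdot F_A .$$
We evaluate one-forms on even variations, so $\delta$ introduces no signs.

Let $\gamma=\sqrt{\det g}$, and let $R$ be the scalar curvature, positive on the round sphere. The Einstein–Hilbert BFV data have ghosts $\zeta^a,N$ and are given by
$$\begin{aligned}\Theta_{EH}&=\int\Pi^{ab}\delta g_{ab}+\delta\zeta^a\varphi_a+\delta N\varphi_n,\\ S_{EH}&=\int N\Big(\frac{\Pi^{ab}\Pi_{ab}-\Pi^2}{\gamma}+\sigma\gamma R\Big)+W,\\ W&=\Pi^{ab}L_\zeta g_{ab}+\zeta^a(\partial_a\zeta^b)\varphi_b+\zeta^a(\partial_aN)\varphi_n-\sigma N(\partial_aN)\varphi^a .\end{aligned}\tag{6}$$
Indices are moved with $g$, and $\Pi=\Pi^a_a$. Up to sign conventions, these are the data of [CS, §3.1] with zero cosmological constant, written with the metric instead of its inverse.

**Theorem 2** ([CS, §4.1]). *The reduction of $\mathbb C_\circ$, with the function induced by $\tilde S$, is isomorphic to the data (6).*

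### 6.2 Proof

Let $n$ be the normal to $B$ with $n\cdot n=\sigma$ and $\det(B_1,B_2,n)=\gamma$. Then
$$B_1\times B_2=\sigma\gamma n,\qquad P^a=\gamma\,n\times B^a,\qquad\delta n=-(n\cdot\delta B_a)B^a .$$

**Step 1: decouple the ghosts.** Expand them in this frame:
$$\tau=\zeta^aB_a+Nn,\qquad\varphi_a=B_a\cdot\beta,\qquad\varphi_n=n\cdot\beta .$$
Then $\delta\tau\cdot\beta=\delta\zeta^a\varphi_a+\delta N\varphi_n+\delta B_a\cdot k^a$, with $k^a$ as below. Absorb the last term by shifting the connection:
$$\boxed{\,k^a=\zeta^a\beta-N\varphi^an,\qquad A_a=A'_a+\epsilon_{ab}k^b\,}\tag{7}$$
This gives
$$\Theta=\int\big(\delta A'_a\cdot P^a+\delta\zeta^a\varphi_a+\delta N\varphi_n\big)+\delta\!\int k^a\cdot B_a .$$
Since $\epsilon_{ab}k^b\times P^a=k^b\times B_b=-\tau\times\beta$, the constraint loses its ghosts:
$$J=D'_1B_2-D'_2B_1 .$$

**Step 2: reduce.** What remains is the classical passage from triads to metrics (compare [CaS]). Every metric connection has the form
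$$D'_aB_b=\Gamma^c_{ab}B_c-\sigma K_{ab}n,\qquad D'_an=K_{ab}B^b,\tag{8}$$
where $\Gamma$ preserves $g$. The equation $J=0$ says that $\Gamma$ and $K$ are symmetric. So $\Gamma$ is the Levi-Civita connection $\nabla$, and the free fields on $\mathbb C_\circ$ are $(B,K,\zeta,N,\varphi_a,\varphi_n,\chi)$.

The constraint $\chi^\dagger$ translates $\chi$. The constraint $J$ generates gauge transformations, which in these variables move only $B$. Two coframes induce the same metric exactly when they differ by a gauge transformation, which is then unique. The map $B\mapsto g$ has the section $g\mapsto B_0\circ(g_0^{-1}g)^{1/2}$, where $B_0$ is a fixed coframe with metric $g_0$. So this map is a trivial bundle, and on our component its fibres are connected. The reduced space therefore has coordinates $(g,K,\zeta,N,\varphi_a,\varphi_n)$.

Write $K=K^a_a$. Since $\delta n$ is tangential, $\gamma B^a\cdot D'_a\delta n$ is a divergence. Hence
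$$\begin{aligned}\int\delta A'_a\cdot P^a&=\int\gamma\,B^a\cdot(\delta A'_a\times n)=\int\gamma\,B^a\cdot\delta(D'_an)\\&=\int\gamma\big(\delta K+\tfrac12K^{ab}\delta g_{ab}\big)=\int\Pi^{ab}\delta g_{ab}+\delta\!\int\gamma K,\end{aligned}$$
where $\Pi^{ab}=\tfrac12\gamma(K^{ab}-Kg^{ab})$. The map $K_{ab}\mapsto\Pi^{ab}$ is invertible, and $\Theta$ equals $\Theta_{EH}$ up to an exact form.

**Step 3: the charge.** By (7), $F_A=F_{A'}-D'_ak^a+k^1\times k^2$. Thus
$$\tilde S=\int\tau\cdot F_{A'}+D'_a\tau\cdot k^a+\det(\tau,k^1,k^2).$$

For the first term, evaluate $B_2\cdot[D'_1,D'_2]B_1$ and $B^c\cdot[D'_1,D'_2]n$ using (8). This gives the Gauss and Codazzi equations
$$\begin{aligned}n\cdot F_{A'}&=\gamma^{-1}\det(K_{ab})-\tfrac12\sigma\gamma R=-2\gamma^{-1}(\Pi^{ab}\Pi_{ab}-\Pi^2)-\tfrac12\sigma\gamma R,\\ B_a\cdot F_{A'}&=\gamma(\nabla_bK^b_a-\nabla_aK)=2\nabla_b\Pi^b_a .\end{aligned}$$

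For the second term, (8) gives
$$D'_a\tau\cdot k^a=(\nabla_a\zeta^b+NK_a^b)\,\zeta^a\varphi_b+(\partial_aN-\sigma K_{ab}\zeta^b)(\zeta^a\varphi_n-\sigma N\varphi^a).$$
The terms containing $K$ or $\Gamma$ cancel, because these are symmetric and the ghosts anticommute. What is left is minus the last three terms of $W$.

The third term vanishes. At a point where $g_{ab}=\delta_{ab}$, put $w=N\zeta^1\varphi_1\zeta^2\varphi_2$ and expand along the first row:
$$\det\begin{pmatrix}\zeta^1&\zeta^2&N\\ \zeta^1\varphi_1&\zeta^1\varphi_2&\sigma\zeta^1\varphi_n-N\varphi_1\\ \zeta^2\varphi_1&\zeta^2\varphi_2&\sigma\zeta^2\varphi_n-N\varphi_2\end{pmatrix}=-w-w+2w=0 .$$

Integrating the Codazzi term by parts, we find
$$\tilde S=-\int\Big[N\Big(\frac{2(\Pi^{ab}\Pi_{ab}-\Pi^2)}{\gamma}+\frac{\sigma\gamma R}{2}\Big)+W\Big].$$
The constant rescaling
$$(g_{ab},\Pi^{ab},\zeta^a,\varphi_a,N,\varphi_n)\mapsto\big(4g_{ab},\tfrac14\Pi^{ab},-\zeta^a,-\varphi_a,-2N,-\tfrac12\varphi_n\big)$$
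preserves $\Theta_{EH}$ and turns this expression into $S_{EH}$. ∎

### 6.3 Quantisation

Regard $\tilde S=\int\tau\cdot F_A$ as a function on $\mathbb{FF}$. It is gauge invariant and independent of $\chi$, so $\{\mathbb S,\tilde S\}=0$. It induces the same reduced function as $\check S$, namely $S_{EH}$ by Theorem 2.

The two polarisations of [CS, §5] have positions $(A,\chi,\tau,\rho,\mu)$ and $(B,\chi^\dagger,\tau,\rho,\mu)$. Let $\mathfrak q$ replace the momentum of each position $y$ by $-i\hbar\,\delta/\delta y$, placed on the right. In the second polarisation, $A$ is measured from a reference connection, and $\mathfrak q(\tilde S)$ contains two functional derivatives at one point. There we act on functionals that are polynomial in $B$ with smooth kernels. Both operators below preserve this space.

**Corollary** ([CS, §5]). *In either polarisation, $\Omega=\mathfrak q(\mathbb S)$ and $\tilde\Omega=\mathfrak q(\tilde S)$ satisfy*
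$$\Omega^2=[\Omega,\tilde\Omega]=\tilde\Omega^2=0 .$$
*Hence the state space $H^0\big(H^0(\Omega),[\tilde\Omega]\big)$ is well defined, and it quantises three-dimensional Einstein–Hilbert theory in the sense of [CS].*

*Proof.* Functions affine in the momenta become first order operators, and for them $[\mathfrak qf,\mathfrak qf']=i\hbar\,\mathfrak q\{f,f'\}$. In both polarisations $\mathbb S$ is affine in the momenta, so $\Omega^2=0$.

The operators quantising $A,\tau,\rho$ and their spatial derivatives supercommute. So $\mathfrak q$ is multiplicative on the algebra these fields generate. Since $\tilde S$ is the integral of an odd element of that algebra, $\tilde\Omega^2=0$.

The derivation $\{\mathbb S,\cdot\}$ preserves this algebra. The identity $[\Omega,\mathfrak qf]=i\hbar\,\mathfrak q\{\mathbb S,f\}$ holds on its generators, which are affine in the momenta. By the Leibniz rule it holds for $f=\tau\cdot F_A$. Integrating over $\Sigma$ gives $[\Omega,\tilde\Omega]=0$. ∎
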